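# A short proof of the rigidity of the Hirzebruch–Kummer coverings of the complete quadrangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Catanese proved that the Hirzebruch–Kummer covering of exponent $n\ge4$ branched on a complete quadrangle is infinitesimally rigid. We give a short proof that is uniform in $n$ and has no case analysis. Each ramification curve is a plane Fermat curve and is contracted by three fibrations. These fibrations show that the obstruction to deforming the curve is annihilated by the three homogeneous coordinates, so it vanishes.

## 1. Introduction

We work over $\mathbb C$. Let $Y$ be the blow-up of $\mathbb P^2$ in four general points, the del Pezzo surface of degree 5. Let $D$ be the union of its ten lines: the four exceptional curves and the strict transforms of the six sides of the complete quadrangle. In suitable coordinates,
$$U:=Y\setminus D=\{(s,t)\in\mathbb C^2:\ s(1-s)\,t(1-t)(s-t)\neq0\}.$$
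The group of units $\mathcal O(U)^*$ is generated by the constants and these five factors.

Fix $n\ge2$. Let $\pi:S\to Y$ be the normalization of $Y$ in the field obtained by adjoining the $n$-th roots of all units. This is the Hirzebruch–Kummer covering of exponent $n$ [Hi]. Its Galois group is $G=H_1(U,\mathbb Z/n)\cong(\mathbb Z/n)^5$.

**Theorem** (Bauer–Catanese [BC1, Theorems 1.2 and 5.1]). *For $n\ge3$ the surface $S$ is smooth and $K_S$ is ample. For every $n\geq4$,*
$$H^1(S,T_S)=0,$$
*and $S$ is locally and globally rigid.*

Global rigidity means that every manifold deformation equivalent to $S$ is isomorphic to $S$. The vanishing fails for $n=3$ [BC1, Proposition 8.1].

### Previous work

For $n=5$, the surface $S$ is a ball quotient [Hi], and the vanishing follows from the theorem of Calabi and Vesentini [CV].

The only proof for all $n\ge4$ that I know of is the original one [BC1, §§4–8]. It splits the cohomology into characters of $G$ by Pardini's formulae and sorts the resulting divisor classes into seventeen types. These are treated using a vanishing theorem for logarithmic forms and rank computations in $\operatorname{Pic}Y$. Several cases are settled by appeal to the ball quotient $n=5$, and $n=4,6$ need further arguments.

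In the sequel [BC2], the authors call this proof "quite long and technically involved" and note that it does not use the deformation invariance of the fibrations onto Fermat curves. There they prove that the singular model of $S$ has no nontrivial equisingular first-order deformations. That result also holds for $n=3$, and does not by itself give the theorem.

### What is new

The theorem is Bauer and Catanese's; the contribution here is the proof. Let $R=\pi^{-1}(D)_{\rm red}$. We prove two statements.

**Proposition A.** *If $n\ge4$, the natural map $H^1(S,T_S)\to H^1(E,N_E)$ is zero for every irreducible component $E$ of $R$.*

**Proposition B.** *If $n\ge2$, then $H^1(S,T_S(-\log R))=0$.*

Here $N_E$ is the normal bundle of $E$. Proposition A says that the ramification curves survive in every first-order deformation of $S$. Proposition B says that the pair $(S,R)$ is infinitesimally rigid.

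The idea of using the fibrations is proposed heuristically in the introduction of [BC1]. The stability of the components of the singular fibres is left unproved in that sketch. Our main new observation is that this stability follows at once if one uses three fibrations simultaneously.

The proof of the vanishing uses the classical geometry of $Y$, Serre duality on a curve, Hodge symmetry for $H^1$, and the following standard theorem.

**Mumford–Ramanujam vanishing** [Mu, Ra]. *If $M$ is a nef divisor with $M^2>0$ on a smooth projective surface $X$, then $H^1(X,\mathcal O_X(-M))=0$.*

No result of [BC1] or [BC2] is used.

## 2. The five fibrations

### The surface $Y$

We recall the classical description of $Y\cong\overline M_{0,5}$ (see [Do, §8.5]). The lines can be labelled $D_{ij}$ by the two-element subsets of $\{1,\dots,5\}$, and $\mathfrak S_5$ acts on $Y$ by permuting the labels. Two distinct lines meet exactly when their labels are disjoint, so each line meets three others. The divisor $D$ has simple normal crossings, and $D\sim-2K_Y$.

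There are five conic bundles $\varphi_i:Y\to\mathbb P^1$, given by the pencils of lines through each of the four points and the pencil of conics through all four. One of them is the function $s$, and we take the others to be transforms of $s$ under $\mathfrak S_5$. They have the following properties.

* The singular fibres of $\varphi_i$ lie over $0,1,\infty$. They are the three divisors $D_{jk}+D_{lm}$ with $\{i,j,k,l,m\}=\{1,\dots,5\}$. Thus **any two lines that meet form a fibre of some $\varphi_i$**.
* The remaining four lines $D_{ij}$ are sections of $\varphi_i$. Thus **every line is a section of some $\varphi_i$**.
* If $F_i$ is a fibre of $\varphi_i$, then $M_i:=-K_Y-F_i$ is nef and $M_i^2=1$. Indeed, for the pencil of conics $M_i$ is the pull-back of a line of $\mathbb P^2$, and the other cases follow by symmetry.

### The local form of $\pi$

Let $p\in D_{ij}$. Choose $k\notin\{i,j\}$ so that the second line through $p$, if there is one, is a section of $\varphi_k$. Then one of the units $\varphi_k$, $1-\varphi_k$, $1/\varphi_k$ is a local equation of $D_{ij}$ at $p$. Conversely, near $p$ every unit is a Laurent monomial in local equations of the lines through $p$, times a nowhere vanishing function.

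So, locally analytically, $\pi$ extracts the $n$-th roots of the equations of the lines through $p$. It has the form $(u,v)\mapsto(u^n,v)$ over a smooth point of $D$, and $(u,v)\mapsto(u^n,v^n)$ over a node. Hence $S$ is smooth, $R$ has simple normal crossings, $\pi^*D=nR$, and
$$K_S+R\sim\pi^*(K_Y+D)\sim-\pi^*K_Y. \tag{1}$$
In particular, $nK_S\sim(n-2)\pi^*(-K_Y)$ is ample for $n\ge3$.

### The Fermat curve

Let
$$C=\{x^n+y^n=z^n\}\subset\mathbb P^2,\qquad q=(x/z)^n:C\to\mathbb P^1 .$$
The map $q$ is Galois with group $\Gamma\cong(\mathbb Z/n)^2$ and is branched, with index $n$, exactly over $0,1,\infty$. Its reduced fibres over these points are the divisors of $x$, $y$ and $z$. Let $B$ be the sum of these three divisors. Then
$$T_C\cong\mathcal O_C(3-n),\qquad T_C(-B)=q^*\big(T_{\mathbb P^1}(-[0]-[1]-[\infty])\big)\cong\mathcal O_C(-n). \tag{2}$$

The units $\varphi_i$ and $1-\varphi_i$ have $n$-th roots in $\mathbb C(S)$. Since $S$ is normal and $q$ is finite, we obtain morphisms
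$$f_i=\big(\sqrt[n]{\varphi_i}:\sqrt[n]{1-\varphi_i}:1\big):S\to C,\qquad q\circ f_i=\varphi_i\circ\pi .$$
By Galois theory, $f_i$ is equivariant for a surjection $\rho_i:G\to\Gamma$.

**Lemma 1.**

(a) *Near any point of $S$ there are coordinates $(u,v)$ with $R\subset\{uv=0\}$, and a local coordinate $w$ on $C$, in which $f_i$ is $w=u$ or $w=uv$. The second form occurs exactly over the nodes of the fibres of $\varphi_i$.*

(b) *The fibres of $f_i$ over $C\setminus B$ are smooth and connected.*

(c) *If $E$ is a component of $R$ over a section $D_{ij}$ of $\varphi_i$, then $f_i|_E:E\to C$ is an isomorphism.*

*Proof.* (a) By the description of its fibres and sections, $\varphi_i$ is locally $\tau=a$ or $\tau=ab$, in coordinates with $D\subset\{ab=0\}$. Away from $0,1,\infty$, take $w=\tau$ and $u=a$. Over $0,1,\infty$, substitute $\tau=w^n$ and $a=u^n$, and in the second case also $b=v^n$. Then take $n$-th roots.

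(b) Smoothness follows from (a). By symmetry we may assume $\varphi_i=s$. The fibre over $c\notin B$ is then the covering of the $t$-line defined by the $n$-th roots of $t$, $1-t$ and $q(c)-t$. These functions have distinct simple zeros, so the covering is connected.

(c) The covering $E\to D_{ij}\cong\mathbb P^1$ is abelian, of exponent dividing $n$, and unramified outside three points. Its degree is therefore at most $n^2$. It factors as $q\circ f_i|_E$, and $\deg q=n^2$. So $f_i|_E$ has degree one. ∎

The next lemma is classical; for instance, it follows from Fujita's semipositivity theorem [Fu]. We include a direct proof along the lines of [Ra].

**Lemma 2.** *Let $f=f_i$, and let $A$ be a very ample line bundle on $C$. Then*
$$f^*:H^1(C,A^{-1})\to H^1(S,f^*A^{-1})$$
*is an isomorphism.*

*Proof.* Choose a reduced divisor $\Delta\in|A|$ disjoint from $B$, and put $Z=f^*\Delta$. The ideal sheaf sequences of $\Delta$ and $Z$ give a commutative diagram with exact rows:
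$$
\begin{array}{ccccccc}
0\to&H^0(\mathcal O_\Delta)/\mathbb C&\to&H^1(C,A^{-1})&\to&H^1(\mathcal O_C)&\to0\\
&\downarrow&&\downarrow&&\downarrow\\
0\to&H^0(\mathcal O_Z)/\mathbb C&\to&H^1(S,f^*A^{-1})&\to&\ker\big(H^1(\mathcal O_S)\to H^1(\mathcal O_Z)\big)&\to0 .
\end{array}
$$
The left arrow is bijective by Lemma 1(b). By Hodge symmetry, the right arrow is the complex conjugate of the injection
$$f^*:H^0(\Omega^1_C)\to\ker\big(H^0(\Omega^1_S)\to H^0(\Omega^1_Z)\big).$$
It remains to show that every $\omega$ in this kernel is a pull-back.

The form $\sqrt{-1}\,\omega\wedge\bar\omega$ is closed, so it has the same integral, namely zero, on all smooth fibres. Hence $\omega$ restricts to zero on each of them. Over a coordinate disc in $C\setminus B$ we can therefore write $\omega=h\,f^*dw$, and the holomorphic function $h$ is constant on the compact connected fibres. Thus $\omega=f^*\eta$ over $C\setminus B$, for a holomorphic form $\eta$. By Lemma 1(a), $f$ has a local section near each point of $B$. Pulling $\omega$ back along this section extends $\eta$ across that point. ∎

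## 3. Proof of Proposition A

Let $\xi\in H^1(S,T_S)$, and let $\xi_E\in H^1(E,N_E)$ be its image. The line $L=\pi(E)$ is a section of some $\varphi_i$. By Lemma 1(c) we may identify $E\to L$ with $q:C\to\mathbb P^1$. The three points where $L$ meets other lines then become $0,1,\infty$.

Let $L'$ be one of the three lines meeting $L$. Then $L+L'$ is a fibre of some $\varphi_m$, so $f=f_m$ contracts $E$ to a point $c$. Its differential gives a commutative square
$$
\begin{array}{ccc}
T_S&\xrightarrow{\ df\ }&f^*T_C\\
\downarrow&&\downarrow\\
N_E&\xrightarrow{\ \sigma\ }&f^*T_C|_E\cong\mathcal O_E .
\end{array}
$$
Since $n\ge4$, the bundle $T_C^{-1}\cong\mathcal O_C(n-3)$ is very ample. By Lemma 2, the class $df(\xi)$ is pulled back from $C$. Its restriction to $E$ is therefore pulled back from the point $c$, and so is zero. Hence
$$\sigma\cdot\xi_E=0\quad\text{in }H^1(E,\mathcal O_E). \tag{3}$$

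We now identify $\sigma\in H^0(E,N_E^{-1})$. In the coordinates of Lemma 1(a), with $E=\{u=0\}$, it is $v\,du$ at the points over $L\cap L'$ and $du$ elsewhere. So its divisor is the reduced fibre of $q$ over $L\cap L'$. For the three choices of $L'$, these are the divisors of $x$, $y$ and $z$.

Consequently $N_E\cong\mathcal O_C(-1)$, and the three sections $\sigma$ are nonzero scalar multiples of $x,y,z$. Equation (3) becomes
$$x\,\xi_E=y\,\xi_E=z\,\xi_E=0\quad\text{in }H^1(C,\mathcal O_C).$$

By Serre duality, $\xi_E\in H^1(C,\mathcal O_C(-1))$ is a linear functional on $H^0(C,\mathcal O_C(n-2))$. The last equations say that it vanishes on $xg$, $yg$ and $zg$ for every form $g$ of degree $n-3$. These products span $H^0(C,\mathcal O_C(n-2))$, which is the space of forms of degree $n-2$ because $C$ is a plane curve of degree $n$. Therefore $\xi_E=0$. ∎

## 4. Proof of Proposition B

Put $V=H^1(S,T_S(-\log R))$. For each $i$, the differential
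$$df_i:T_S(-\log R)\to f_i^*\big(T_C(-B)\big)$$
is surjective. Indeed, in the coordinates of Lemma 1(a) it sends $u\partial_u$ to $w\partial_w$ over $B$, and $\partial_u$ to $\partial_w$ elsewhere. By (1) and (2), its kernel is a line bundle of class
$$-(K_S+R)+f_i^*(K_C+B)\sim\pi^*(K_Y+F_i)=-\pi^*M_i .$$
This line bundle has no $H^1$, by Mumford–Ramanujam vanishing. Applying Lemma 2 with $A=\mathcal O_C(n)$, we get an injection
$$V\hookrightarrow H^1\big(S,f_i^*(T_C(-B))\big)\cong H^1(C,T_C(-B)). \tag{4}$$
It is $G$-equivariant, where $G$ acts on the right-hand side through $\rho_i$.

Suppose that $g\in G$ fixes a component $E$ of $R$ pointwise. Choose $i$ such that $\pi(E)$ is a section of $\varphi_i$. Then $\rho_i(g)$ fixes $f_i(E)=C$ pointwise, so $g$ acts trivially on $V$ by (4). Such elements generate $G$, because small loops around the lines generate $H_1(U,\mathbb Z)$. Hence $G$ acts trivially on $V$.

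Since $\rho_i$ is surjective, (4) now embeds $V$ in the $\Gamma$-invariant part of $H^1(C,T_C(-B))$. By (2), this part is
$$H^1\big(\mathbb P^1,T_{\mathbb P^1}(-[0]-[1]-[\infty])\big)=H^1(\mathbb P^1,\mathcal O(-1))=0 .$$
So $V=0$. ∎

## 5. Proof of the Theorem

Smoothness and ampleness were proved in §2. Let $n\ge4$. Since $R$ has simple normal crossings, there is an exact sequence
$$0\to T_S(-\log R)\to T_S\to\bigoplus_{E\subset R}N_E\to0 .$$
It gives an exact sequence
$$H^1(S,T_S(-\log R))\to H^1(S,T_S)\to\bigoplus_{E\subset R}H^1(E,N_E).$$
The first group is zero by Proposition B, and the second map is zero by Proposition A. Hence $H^1(S,T_S)=0$.

The remaining assertions follow in the standard way, as in [BC1]. The Kuranishi space of $S$ is a reduced point, so $S$ is locally rigid. Since $K_S$ is ample, $S$ is its own canonical model. It therefore defines an isolated point of Gieseker's quasi-projective coarse moduli space of canonical models of surfaces of general type with the invariants of $S$ [Gi]. A surface deformation equivalent to $S$ is again minimal of general type (see [BHPV, Chapters VI–VII]) and gives a point of the same connected component. It is thus isomorphic to $S$. ∎

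**Remarks.**

1. The hypothesis $n\ge4$ is needed only to apply Lemma 2 to $A=K_C$ in §3. For $n=3$ the curve $C$ is elliptic and this step fails.
2. If $p:S\to X$ is finite étale, then $T_X$ is a direct summand of $p_*T_S$, so $H^1(X,T_X)=0$ for $n\ge4$. As in [BC1], this gives the infinitesimal rigidity of the BCD surfaces considered there.
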